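\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Piercing homothets of a centrally symmetric convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exponential growth rate in the Gallai--Gr\"unbaum piercing problem for centrally symmetric convex bodies in $\mathbb R^d$. For every fixed $p$, the largest number of points needed to pierce a finite family of positive homothets of such a body with no $p+1$ pairwise disjoint members is $(2+o(1))^d$. The earlier upper bound was $(3+o(1))^d$. We also determine, for every fixed $k$, the largest $k$-th Petty number of a $d$-dimensional normed space up to a power of $\log d$.
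\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $d\geq 2$, and $K\subset\mathbb R^d$ is an \emph{$o$-symmetric convex body}, that is, a compact convex set that has interior points and satisfies $K=-K$. The norm whose unit ball is $K$ is denoted by $\|\cdot\|$. By a \emph{homothet} of $K$ we always mean a set $\mathbf v+\lambda K$ with $\lambda>0$, and we call $\lambda$ its \emph{ratio}. We put $[n]:=\{1,\dots,n\}$ and use $\conv$ and $\vol$ for the convex hull and the volume. Logarithms are natural unless a base is indicated.

A set of points \emph{pierces} a finite family $\mathcal F$ if it meets every member of $\mathcal F$. Let $\tau(\mathcal F)$ be the least size of such a set, and let $\nu(\mathcal F)$ be the largest number of pairwise disjoint members of $\mathcal F$. Define $g(d,p)$ as the maximum of $\tau(\mathcal F)$ over all $o$-symmetric convex bodies $K\subset\mathbb R^d$ and all finite families $\mathcal F$ of homothets of $K$ with $\nu(\mathcal F)\leq p$.

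The problem of estimating such numbers goes back to T.~Gallai, whose question about pairwise intersecting discs was answered by L.~Danzer~\cite{D86}. B.~Gr\"unbaum~\cite{G59} posed it for homothets of other bodies and proved that $g(d,1)$ is finite. The bound $g(d,1)=O(3^dd\log d)$ is already contained in the survey~\cite{DGK63} of 1963. Following the work of S.-J.~Kim, K.~Nakprasit, M.~Pelsmajer and J.~Skokan~\cite{KNPS06}, it was extended to
\begin{equation}\label{eq:old}
g(d,p)=O(3^dd\log d)\cdot p
\end{equation}
by M.~Nasz\'odi and S.~Taschuk~\cite{NT10} and by A.~Dumitrescu and M.~Jiang~\cite{DJ11}. In~\cite{NT10} it is also shown that the dependence on $d$ must be exponential. To our knowledge, the base $3$ has been lowered only for special bodies, such as Euclidean balls~\cite{ABPR24} or, in the case of translates, bodies with dense lattice packings~\cite{DJ11}. We prove that the true base is $2$. For positive integers $p$ and $m$ put
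\[
t_m:=\frac{1-2^{-m}}{2},\qquad Q(p,m):=\min\left\{2(2m)^{p-1},\ (p+1)^{4m}\right\}.
\]

\begin{theo}\label{thm:main}
If $p$ is fixed, or more generally if $\log p=o(d)$, then
\[
g(d,p)=(2+o(1))^d\quad\text{as }d\to\infty.
\]
More precisely, there is an absolute constant $C$ such that for all $d\geq 2$, $p\geq1$ and $m\geq 1$,
\begin{equation}\label{eq:main}
p\,(2^{d-2}+1)\leq g(d,p)\leq C\,d\,(m+\log d)\,p\,Q(p,m)\,t_m^{-(d+1)}.
\end{equation}
\end{theo}

A convenient value of the parameter is $m_d:=\lceil\log_2(d+2)\rceil$, for which
\begin{equation}\label{eq:md}
t_{m_d}^{-(d+1)}\leq 2^{d+1}\left(1+\frac1{d+1}\right)^{d+1}<e\,2^{d+1}.
\end{equation}
Thus $g(d,p)=O(2^dd\log^pd)$ for every fixed $p$. The lower bound in~\eqref{eq:main} is a direct combination of an observation from~\cite{NT10} with the acute sets of B.~Gerencs\'er and V.~Harangi~\cite{GH19}. The new part is the upper bound.

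In the original case $p=1$ we have a more explicit statement. Write $\theta_D:=D\log D+D\log\log D+5D$.

\begin{theo}\label{thm:gallai}
Any $n$ pairwise intersecting homothets of an $o$-symmetric convex body in $\mathbb R^d$ can be pierced by at most $2^{d+1}\theta_{d+1}$ points, and some point belongs to at least $n/2^{d+1}$ of them. The second assertion is sharp up to a factor of $8$.
\end{theo}

For $p=1$ the base $2$ could also be reached, with a worse polynomial factor, by sorting the homothets according to their ratios, as is done for balls in~\cite{ABPR24}. That argument rests on the fact that the centers of pairwise intersecting translates of $K$ form a set of diameter at most $2$, and this fails for $p\geq2$.

Our second topic is a relaxation of equilateral sets, introduced by K.~Bezdek, M.~Nasz\'odi and B.~Visy~\cite{BNV03}. The \emph{$k$-th Petty number} of a normed space is the largest size of a subset in which among any $k$ points there are two at distance exactly $1$. Let $P(k,d)$ be its maximum over all $d$-dimensional normed spaces. C.\,M.~Petty~\cite{P71} proved that $P(2,d)=2^d$. Taking $k-1$ disjoint translates of $\{0,1\}^d$ in the maximum norm gives $P(k,d)\geq(k-1)2^d$, and it is asked in~\cite{BNV03} whether this is optimal. For fixed $k\geq 3$ the upper bounds known to us have order $3^d$. See~\cite{S16} for a survey of related problems. We show that the cube gives the right answer up to a power of $\log d$.

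\begin{theo}\label{thm:petty}
For all $k\geq2$ and $m\geq 1$ we have
\[
P(k,d)\leq (k-1)^2\,Q(k-1,m)\,t_m^{-(d+1)}.
\]
In particular, $P(k,d)=O(2^d\log^{k-2}d)$ for every fixed $k$, and $P(k,d)=(2+o(1))^d$ whenever $\log k=o(d)$.
\end{theo}

We deduce this from the following fractional counterpart of Theorem~\ref{thm:main}.

\begin{theo}\label{thm:deep}
Let $\mathcal F$ be a family of $n$ homothets of an $o$-symmetric convex body in $\mathbb R^d$ with $\nu(\mathcal F)\leq p$. Then for every $m\geq1$ some point lies in the interior of at least
\[
\frac{t_m^{d+1}}{p\,Q(p,m)}\,n
\]
members of $\mathcal F$.
\end{theo}

Some questions remain open. We do not determine the polynomial factor in $g(d,p)$, nor whether $P(k,d)=(k-1)2^d$. We also do not find the growth rate of $g(d,p)/p$ when $p$ is exponentially large in $d$; for very large $p$ the estimate~\eqref{eq:old} is better than ours. Our proofs use the symmetry of $K$.

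The method comes from the work of A.~Polyanskii~\cite{P17} on Minkowski arrangements. It has two steps. First, homothets in $\mathbb R^d$ are turned into points of $\mathbb R^{d+1}$ by a lifting followed by a central projection. This step originates in~\cite{N06} (see also~\cite{LN09}), and we use it in the coordinates of~\cite{NS17}. Second, the convex hull of the lifted points is shrunk towards each of them and volumes are compared, as in the theorem of L.~Danzer and B.~Gr\"unbaum~\cite{DG62} on antipodal sets.

In those papers the second step needs a condition on every pair of points, while for $p\geq 2$ many pairs are out of our control. We therefore iterate the shrinking and keep only the compositions in which any two steps that are close in time come from intersecting homothets. Steps that are far apart have an exponentially small influence on each other. A count of the kind used for the dimension of a self-similar set~\cite{H81} then gives the following lemma, which is our main tool.

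\begin{lem}\label{lem:key}
Let $G$ be a graph on $[n]$ with no $p+1$ pairwise non-adjacent vertices. Let $\mathbf y_1,\dots,\mathbf y_n\in\mathbb R^D$, and let $F_1,\dots,F_n\colon\mathbb R^D\to\mathbb R$ be concave functions such that
\[
F_i(\mathbf y_i)\geq1,\qquad F_i(\mathbf y_j)\geq-1\ \text{ if $i$ and $j$ are adjacent},\qquad F_i(\mathbf y_j)\geq-3\ \text{ for all }i,j.
\]
Then for every $m\geq1$ there is a point $\mathbf z\in\conv\{\mathbf y_1,\dots,\mathbf y_n\}$ such that $F_i(\mathbf z)\geq4^{-m}$ for at least $t_m^D\,n/Q(p,m)$ indices $i$.
\end{lem}

Lemma~\ref{lem:key} is proved in Section~\ref{sec:key}. Section~\ref{sec:lift} describes the lifting and collects its properties. Theorems~\ref{thm:main} and~\ref{thm:gallai} are proved in Sections~\ref{sec:main} and~\ref{sec:gallai}, Theorem~\ref{thm:deep} in Section~\ref{sec:deep}, and Theorem~\ref{thm:petty} in Section~\ref{sec:petty}.

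\section{Auxiliary Lemmas}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $m$. For $i,j\in[n]$ write $i\sim j$ if $i$ and $j$ are adjacent or equal. Call a sequence $(i_1,\dots,i_l)\in[n]^l$ \emph{good} if $i_r\sim i_s$ whenever $|r-s|\leq m$, and let $w_l$ be the number of good sequences of length $l$. We begin by showing that there are many of them.

\begin{lem}\label{lem:count}
We have $\limsup_{l\to\infty}w_l^{1/l}\geq n/Q(p,m)$.
\end{lem}

\begin{proof}
We treat the two terms in the definition of $Q(p,m)$ separately.

1) Start with $V=[n]$. As long as there is $i\in V$ for which the set $\{j\in V: j\not\sim i\}$ has more than $|V|/(2m)$ elements, replace $V$ by this set. The vertices $i$ used so far, together with any vertex of the current non-empty set $V$, are distinct and pairwise non-adjacent. Hence there are at most $p-1$ replacements, and the final set satisfies $|V|\geq n/(2m)^{p-1}$.

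Consider a good sequence with terms in the final set $V$. Each of its last $m$ terms forbids at most $|V|/(2m)$ choices of the next term in $V$, so at least $|V|/2$ choices remain. Therefore
\[
w_l^{1/l}\geq \frac{|V|}2\geq \frac{n}{2(2m)^{p-1}}.
\]

2) By the Erd\H os--Szekeres bound~\cite{ES35}, every graph with at least $\binom{2m+p-1}{p}$ vertices contains $2m$ pairwise adjacent or $p+1$ pairwise non-adjacent vertices. Put $R:=(p+1)^{2m}$ and note that
\[
\binom{2m+p-1}{p}=\prod_{j=1}^{2m-1}\frac{p+j}{j}\leq R.
\]
Thus every sequence in $[n]^R$ has $2m$ positions whose terms are pairwise related by $\sim$. Let $c$ be the probability that $2m$ independent uniformly distributed elements of $[n]$ are pairwise related by $\sim$. The union bound over the sets of positions gives $c\geq R^{-2m}$.

Let $A$ be the symmetric matrix with rows and columns indexed by $[n]^m$ in which $A_{\alpha\beta}=1$ if the $2m$ terms of $\alpha$ and $\beta$ are pairwise related by $\sim$, and $A_{\alpha\beta}=0$ otherwise. The sum of its entries is $cn^{2m}$. Testing $A$ on the all-ones vector, we see that its largest eigenvalue is at least $cn^m$.

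Let $s$ be even. If $A_{\alpha_1\alpha_2}=A_{\alpha_2\alpha_3}=\dots=A_{\alpha_s\alpha_1}=1$, then the concatenation $\alpha_1\alpha_2\dots\alpha_s$ is good, because two positions at distance at most $m$ lie in the same block or in consecutive blocks. Hence $w_{ms}\geq\tr A^s\geq(cn^m)^s$, and
\[
w_{ms}^{1/(ms)}\geq c^{1/m}n\geq \frac n{R^2}=\frac{n}{(p+1)^{4m}}.\qedhere
\]
\end{proof}

Now put $t:=t_m$ and $M:=\conv\{\mathbf y_1,\dots,\mathbf y_n\}$. If $M$ is a single point, this point satisfies the conclusion of Lemma~\ref{lem:key}. Otherwise we measure volume in the affine hull of $M$, whose dimension is at most $D$. The homotheties
\[
\varphi_i(\mathbf x):=(1-t)\mathbf y_i+t\mathbf x,\qquad i\in[n],
\]
map $M$ into itself. For a sequence $\sigma=(i_1,\dots,i_l)$ let $M_\sigma:=\varphi_{i_1}\circ\dots\circ\varphi_{i_l}(M)$. Then $M_\sigma\subseteq M$ and $\vol(M_\sigma)\geq t^{lD}\vol(M)$.

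We claim that if $\sigma$ is good and $l>m$, then
\begin{equation}\label{eq:first}
F_{i_1}(\mathbf z)\geq4^{-m}\quad\text{for all }\mathbf z\in M_\sigma.
\end{equation}
Indeed, $\mathbf z$ belongs to $\varphi_{i_1}\circ\dots\circ\varphi_{i_{m+1}}(M)$, so it is a convex combination
\[
\mathbf z=(1-t)\mathbf y_{i_1}+\sum_{r=2}^{m+1}(1-t)t^{r-1}\mathbf y_{i_r}+t^{m+1}\mathbf x,\qquad\mathbf x\in M.
\]
For $2\leq r\leq m+1$ we have $i_r\sim i_1$, so $F_{i_1}(\mathbf y_{i_r})\geq-1$. By concavity, $F_{i_1}(\mathbf x)\geq-3$. Using concavity once more, we get
\begin{align*}
F_{i_1}(\mathbf z)&\geq(1-t)-(t-t^{m+1})-3t^{m+1}=1-2t-2t^{m+1}\\
&=2^{-m}-2^{-m}(1-2^{-m})^{m+1}\geq 2^{-m}-2^{-m}(1-2^{-m})=4^{-m},
\end{align*}
which is~\eqref{eq:first}.

Let $a$ be the maximum, over $\mathbf z\in M$, of the number of indices $i$ with $F_i(\mathbf z)\geq4^{-m}$. Clearly $a\geq1$. Let $N_l$ be the maximum, over $\mathbf z\in M$, of the number of good sequences $\sigma$ of length $l$ with $\mathbf z\in M_\sigma$. Trivially $N_m\leq n^m$.

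Let $l>m$, fix $\mathbf z\in M$, and consider the good sequences $\sigma=(i_1,\dots,i_l)$ with $\mathbf z\in M_\sigma$. By~\eqref{eq:first} there are at most $a$ possibilities for $i_1$. Once $i_1$ is chosen, the sequence $\sigma'=(i_2,\dots,i_l)$ is good and $M_{\sigma'}$ contains the point $\varphi_{i_1}^{-1}(\mathbf z)$, which leaves at most $N_{l-1}$ possibilities for $\sigma'$. Hence $N_l\leq aN_{l-1}$, and so $N_l\leq n^ma^{l-m}$. Summing the volumes of the sets $M_\sigma$ over all good $\sigma$ of length $l$, we obtain
\[
w_l\,t^{lD}\vol(M)\leq\sum_\sigma\vol(M_\sigma)\leq n^ma^{l-m}\vol(M).
\]
Take $l$-th roots and let $l\to\infty$. By Lemma~\ref{lem:count}, we get $a\geq t^Dn/Q(p,m)$, as required.\qed

\subsection{Properties of lifted homothets}\label{sec:lift}

Let $K_i=\mathbf v_i+\lambda_iK$, $i\in[n]$, be homothets of $K$. We write points of $\mathbb R^{d+1}$ as $\mathbf z=(\mathbf x,h)$ with $\mathbf x\in\mathbb R^d$, and call $h$ the \emph{height} of $\mathbf z$. If $h>0$, we put $\pi(\mathbf z):=\mathbf x/h\in\mathbb R^d$. To the homothet $K_i$ we assign the point and the function
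\[
\mathbf y_i:=\left(\frac{\mathbf v_i}{\lambda_i},\frac1{\lambda_i}\right),\qquad F_i(\mathbf x,h):=\lambda_ih-\|\mathbf x-h\mathbf v_i\|.
\]
The function $F_i$ is concave and positively homogeneous, so $F_i(\mathbf z+\mathbf z')\geq F_i(\mathbf z)+F_i(\mathbf z')$. For a point $\mathbf z$ of height $h>0$ we have
\begin{equation}\label{eq:proj}
F_i(\mathbf z)=h\left(\lambda_i-\|\pi(\mathbf z)-\mathbf v_i\|\right).
\end{equation}
For such a point, $F_i(\mathbf z)\geq0$ means that $\pi(\mathbf z)\in K_i$, and $F_i(\mathbf z)>0$ means that $\pi(\mathbf z)$ is an interior point of $K_i$.

\begin{lem}\label{lem:values}
The following hold for all $i,j\in[n]$.
\begin{itemize}
\item[(a)] $F_i(\mathbf y_i)=1$, and $F_i(\mathbf x,0)\geq-1$ for every $\mathbf x\in K$.
\item[(b)] If $K_i$ meets $K_j$, then $F_i(\mathbf y_j)\geq-1$.
\item[(c)] If both $K_i$ and $K_j$ meet one homothet of ratio $\lambda$, then $F_i(\mathbf y_j)\geq-1-2\lambda/\lambda_j$.
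\end{itemize}
\end{lem}

\begin{proof}
We have $F_i(\mathbf x,0)=-\|\mathbf x\|$ and, by~\eqref{eq:proj},
\[
F_i(\mathbf y_j)=\frac{\lambda_i-\|\mathbf v_j-\mathbf v_i\|}{\lambda_j}.
\]
This gives (a). By the triangle inequality, $\|\mathbf v_j-\mathbf v_i\|$ is at most $\lambda_i+\lambda_j$ in case (b), and at most $\lambda_i+\lambda_j+2\lambda$ in case (c).
\end{proof}

The next lemma uses the covering theorem of C.\,A.~Rogers and C.~Zong~\cite{R57,RZ97}: if $A$ and $B$ are convex bodies in $\mathbb R^D$, not necessarily symmetric, and $D\geq3$, then $A$ can be covered by at most $\theta_D\vol(A-B)/\vol(B)$ translates of $B$.

\begin{lem}\label{lem:cover}
Suppose that $\gamma\geq1$ and $F_i(\mathbf y_j)\geq-\gamma$ for all $i,j\in[n]$. Then $K_1,\dots,K_n$ can be pierced by at most $(1+\gamma)^{d+1}\theta_{d+1}$ points, and some point belongs to at least $n/(1+\gamma)^{d+1}$ of them.
\end{lem}

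\begin{proof}
Consider the convex body
\[
L:=\conv\big((K\times\{0\})\cup\{\mathbf y_1,\dots,\mathbf y_n\}\big)\subset\mathbb R^{d+1}.
\]
Its points have non-negative heights. By Lemma~\ref{lem:values}(a) and concavity, $F_i\geq-\gamma$ on $L$. Therefore every $\mathbf z\in\mathbf y_i+\gamma^{-1}L$ has positive height and satisfies $F_i(\mathbf z)\geq1-1=0$. In other words,
\begin{equation}\label{eq:cone}
\pi(\mathbf y_i+\gamma^{-1}L)\subseteq K_i.
\end{equation}

The $n$ sets $\mathbf y_i+\gamma^{-1}L$ lie in $L+\gamma^{-1}L=(1+\gamma^{-1})L$, and each of them occupies the fraction $(1+\gamma)^{-(d+1)}$ of its volume. Hence some point is covered by at least $n/(1+\gamma)^{d+1}$ of these sets, and~\eqref{eq:cone} gives the second assertion.

By the Rogers--Zong theorem with $A=L$ and $B=-\gamma^{-1}L$, there is a set $Z$ of at most $(1+\gamma)^{d+1}\theta_{d+1}$ points such that $L\subseteq Z-\gamma^{-1}L$. Since $\mathbf y_i\in L$, each set $\mathbf y_i+\gamma^{-1}L$ contains a point of $Z$. By~\eqref{eq:cone}, the images under $\pi$ of the points of $Z$ of positive height pierce $K_1,\dots,K_n$.
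\end{proof}

Call a finite family of homothets a \emph{cluster} if it has a member of the smallest ratio that meets all its members. The first part of the next lemma is the usual greedy decomposition; compare~\cite{KNPS06,NT10,DJ11}.

\begin{lem}\label{lem:cluster}
Let $\mathcal F$ be a finite family of homothets of $K$ with $\nu(\mathcal F)\leq p$. Then $\mathcal F$ can be partitioned into at most $p$ clusters. Moreover, if $\mathcal G$ is a non-empty subfamily of one of these clusters and $m\geq1$, then the convex hull of the points $\mathbf y_i$ with $K_i\in\mathcal G$ contains a point $\mathbf z$ such that $F_i(\mathbf z)\geq4^{-m}$ for at least
\[
\frac{t_m^{d+1}}{Q(p,m)}\,|\mathcal G|
\]
members $K_i$ of $\mathcal G$.
\end{lem}

\begin{proof}
Choose a member of the smallest ratio, remove it together with all members that meet it, and repeat. Each removed group is a cluster. The chosen members are pairwise disjoint, so there are at most $p$ groups.

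Any two members $K_i,K_j$ of a cluster meet a homothet of ratio at most $\lambda_j$, so $F_i(\mathbf y_j)\geq-3$ by Lemma~\ref{lem:values}(c). Together with parts (a) and (b) of the same lemma, this shows that Lemma~\ref{lem:key} applies to the intersection graph of $\mathcal G$ with $D=d+1$.
\end{proof}

\section{Proofs of theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with the upper bound in~\eqref{eq:main}. Let $\nu(\mathcal F)\leq p$, and put
\[
\varepsilon:=4^{-m},\qquad\alpha:=\frac{t_m^{d+1}}{Q(p,m)}.
\]
It suffices to pierce each of the clusters given by Lemma~\ref{lem:cluster} by $O(\alpha^{-1}d(m+\log d))$ points, with an absolute implied constant. Fix one of them. After a translation and a scaling of $\mathbb R^d$, we may assume that all its members $K_i=\mathbf v_i+\lambda_iK$ meet $K$ and have $\lambda_i\geq1$. We pierce the large and the small members separately.

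1) Consider the members with $\lambda_i\geq d+1$. By Lemma~\ref{lem:values}(c), they satisfy the hypothesis of Lemma~\ref{lem:cover} with $\gamma=1+2/(d+1)$. Hence they can be pierced by at most
\[
\left(2+\frac2{d+1}\right)^{d+1}\theta_{d+1}\leq e\,2^{d+1}\theta_{d+1}
\]
points. This is $O(\alpha^{-1}d\log d)$, because $\alpha^{-1}\geq2^{d+1}$.

2) Consider the members with $1\leq\lambda_i<d+1$, and assume that there is at least one. For each of them $\|\mathbf v_i\|\leq\lambda_i+1$. So the point $(\mathbf v_i,\lambda_i)$ lies in the ball of radius $2d+3$ about the origin with respect to the norm $\|\mathbf v\|+|\lambda|$ on $\mathbb R^{d+1}$. Among these members choose an inclusion-maximal subfamily $\mathcal G$ such that
\[
\|\mathbf v_i-\mathbf v_j\|+|\lambda_i-\lambda_j|>\varepsilon\quad\text{for any two members $K_i,K_j$ of $\mathcal G$.}
\]
The balls of radius $\varepsilon/2$ about the corresponding points are disjoint, and a comparison of volumes gives
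\begin{equation}\label{eq:net}
|\mathcal G|\leq\left(1+\frac{4d+6}{\varepsilon}\right)^{d+1}\leq\big((4d+7)4^m\big)^{d+1}.
\end{equation}
For $K_j\in\mathcal G$ put $K_j':=\mathbf v_j+(\lambda_j-\varepsilon)K$. By maximality, for each small member $K_i$ there is $K_j\in\mathcal G$ with $\|\mathbf v_i-\mathbf v_j\|+|\lambda_i-\lambda_j|\leq\varepsilon$. Then $K_j'\subseteq K_i$ by the triangle inequality. So it is enough to pierce the sets $K_j'$.

Let $\mathcal G'\subseteq\mathcal G$ be non-empty, and let $\mathbf z$ be the point given by Lemma~\ref{lem:cluster} for $\mathcal G'$. All ratios are at least $1$, so the height $h$ of $\mathbf z$ satisfies $0<h\leq1$. If $F_j(\mathbf z)\geq\varepsilon$, then~\eqref{eq:proj} gives
\[
\|\pi(\mathbf z)-\mathbf v_j\|\leq\lambda_j-\varepsilon/h\leq\lambda_j-\varepsilon,
\]
that is, $\pi(\mathbf z)\in K_j'$. Thus a single point pierces $K_j'$ for at least $\alpha|\mathcal G'|$ members $K_j$ of $\mathcal G'$.

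We now apply this repeatedly to the members not yet dealt with, as in the greedy algorithm of~\cite{L75}. After $s$ steps at most $e^{-\alpha s}|\mathcal G|$ members remain. By~\eqref{eq:net}, the process ends after at most
\[
1+\alpha^{-1}\log|\mathcal G|\leq1+\alpha^{-1}(d+1)\big(m\log4+\log(4d+7)\big)
\]
steps. This proves the upper bound in~\eqref{eq:main}.

For the lower bound we follow~\cite{NT10}. By~\cite{GH19}, there is a set $X\subset\mathbb R^d$ of $2^{d-1}+1$ points in which every three points form an acute triangle. Such a set in $\mathbb R^{d-1}$ has at most $2^{d-1}$ points~\cite{DG62}, so $X$ does not lie in a hyperplane. Hence $K:=\frac12(\conv X-\conv X)$ is an $o$-symmetric convex body.

Let $\mathbf a,\mathbf b\in X$ be distinct, and let $f(\mathbf x):=\langle\mathbf x,\mathbf b-\mathbf a\rangle$. Since all angles are acute, $f$ attains its minimum on $\conv X$ only at $\mathbf a$ and its maximum only at $\mathbf b$. Therefore the midpoint $(\mathbf a+\mathbf b)/2$ is the only maximizer of $f$ on $\mathbf a+K$ and the only minimizer of $f$ on $\mathbf b+K$. It follows that
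\[
(\mathbf a+K)\cap(\mathbf b+K)=\{(\mathbf a+\mathbf b)/2\}.
\]
So the members of the family $\mathcal F_0:=\{\mathbf a+K:\mathbf a\in X\}$ intersect pairwise, and no three of them have a common point. Consequently, $\tau(\mathcal F_0)\geq\lceil|X|/2\rceil=2^{d-2}+1$. The union of $p$ translated copies of $\mathcal F_0$ placed far apart gives the lower bound in~\eqref{eq:main}.

Finally, suppose that $\log p=o(d)$. For every fixed $m$ we have $p\,Q(p,m)\leq(p+1)^{4m+1}=e^{o(d)}$, so~\eqref{eq:main} yields
\[
2\leq\liminf_{d\to\infty}g(d,p)^{1/d}\leq\limsup_{d\to\infty}g(d,p)^{1/d}\leq\frac2{1-2^{-m}}.
\]
Letting $m\to\infty$, we get $g(d,p)=(2+o(1))^d$.\qed

\subsection{Proof of Theorem~\ref{thm:gallai}}\label{sec:gallai}

By Lemma~\ref{lem:values}(b), pairwise intersecting homothets satisfy the hypothesis of Lemma~\ref{lem:cover} with $\gamma=1$. This gives both bounds. The family $\mathcal F_0$ from Section~\ref{sec:main} has $n=2^{d-1}+1$ members, and every point belongs to at most $2<8n/2^{d+1}$ of them.\qed

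\subsection{Proof of Theorem~\ref{thm:deep}}\label{sec:deep}

One of the clusters given by Lemma~\ref{lem:cluster} has at least $n/p$ members. Apply the second part of that lemma to this whole cluster. We obtain a point $\mathbf z$ of positive height such that $F_i(\mathbf z)>0$ for at least $t_m^{d+1}n/(p\,Q(p,m))$ indices $i$. By~\eqref{eq:proj}, the point $\pi(\mathbf z)$ lies in the interior of $K_i$ for each of these indices.\qed

\subsection{Proof of Theorem~\ref{thm:petty}}\label{sec:petty}

Let $K$ be the unit ball of the space, and let $X$ be a finite set in which among any $k$ points there are two at distance $1$. Consider the family $\mathcal F:=\{\mathbf x+\frac12K:\mathbf x\in X\}$.

Two members whose centers are at distance $1$ intersect, so $\nu(\mathcal F)\leq k-1$. If a point were interior to $k$ members, then all distances between their centers would be less than $1$, which is impossible. Hence Theorem~\ref{thm:deep} with $p=k-1$ gives
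\[
k-1\geq\frac{t_m^{d+1}}{(k-1)\,Q(k-1,m)}\,|X|.
\]
This is the required inequality. The condition on $X$ passes to subsets, so there are no infinite sets of this kind.

For fixed $k$ take $m=m_d$. Then~\eqref{eq:md} gives
\[
P(k,d)\leq 4e\,(k-1)^2(2m_d)^{k-2}\,2^d=O(2^d\log^{k-2}d).
\]
If $\log k=o(d)$, we fix $m$ and argue as at the end of Section~\ref{sec:main}, using the lower bound $P(k,d)\geq(k-1)2^d$.\qed

\end{document}
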